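\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Max}{Max}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bs}{\blacksquare}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
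\newcommand{\Ocal}{\mathcal{O}}

\begin{document}

\title[Faithfully flat descent via finite free covers]{Faithfully flat descent of solid quasi-coherent complexes on rigid analytic varieties via finite free covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami proved that solid quasi-coherent complexes descend along faithfully flat maps of affinoid algebras over any complete non-archimedean field.
We give a short proof of this theorem, by showing that such a map acquires sections after a succession of rational coverings and finite free covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In commutative algebra, modules and complexes of modules descend along faithfully flat ring maps.
For finitely presented maps there is a geometric reason for this.
The fppf topology is generated by Zariski coverings and finite locally free surjections (\cite[Tag 05WN]{SP}), and descent is easy for both.

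In rigid geometry the \v{C}ech nerve is formed with completed tensor products, and descent is harder.
It is due to Gabber and Bosch--G\"ortz \cite{BG98} for coherent modules, and to Mathew \cite{Mat22} for pseudo-coherent complexes.
The condensed mathematics of Clausen and Scholze \cite{CM} makes it possible to drop all finiteness conditions.
It attaches to an affinoid algebra $A$ the $\infty$-category $\Dcal((A,A^{\circ})_{\bs})$ of solid quasi-coherent complexes, for which Andreychev \cite{And21} established analytic descent.
The purpose of this paper is to give a simpler proof of the following theorem of Mikami.

\begin{theorem}[{\cite[Theorem 0.3]{Mik22}}]\label{thm:main}
Let $K$ be a complete non-archimedean field.
For every faithfully flat map $A\to B$ of affinoid $K$-algebras, scalar extension induces an equivalence
$$\Dcal((A,A^{\circ})_{\bs}) \isoto \varprojlim_{[n]\in\Delta}\Dcal((B^{n/A},(B^{n/A})^{\circ})_{\bs}),$$
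where $B^{n/A}=B\hotimes_A\cdots\hotimes_A B$ has $n+1$ factors.
\end{theorem}

The proof in \cite{Mik22} uses analytic descent and the flattening theorem to pass to a flat formal model $R\to S$.
It then has to overcome two obstacles.
The first is that solid scalar extension is not the tensor product with $\underline{S}$.
Mikami writes it as $R\underline{\mathrm{Hom}}(N_{S/R},-)$ for a compact object $N_{S/R}$, and controls the tensor powers of this object by proving solid fppf descent for discrete rings, with uniform bounds.
The second is that compact objects need not be adically complete.
The passage from discrete rings to $R$ therefore needs a theory of small adic rings and an approximation argument.

We keep the passage to a flat formal model and replace everything after it.
Call a ring map $A\to B$ a \emph{finite free cover} if $B\cong A^{\oplus r}$ as an $A$-module for some $r\geq 1$.
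For such a map neither obstacle occurs, since scalar extension sends $M$ to $M^{\oplus r}$.
We show that this case is enough, for a reason unrelated to condensed mathematics.

\begin{theorem}\label{thm:criterion}
Let $F$ be a functor from affinoid $K$-algebras to an $\infty$-category with small limits.
If $F$ satisfies descent for rational coverings and for finite free covers, then it satisfies descent for all faithfully flat maps.
\end{theorem}

One cannot obtain Theorem \ref{thm:criterion} by applying the statement for schemes to the special fiber, because neither a finite flat cover nor a section of a flat map lifts in general.
However, the covers and sections we need can be built from a sequence of functions, a monic polynomial, an idempotent and a basis, and each of these does lift.

The deep results we quote are the two already used for the first reduction in \cite{Mik22}: analytic descent and flattening.
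The remaining inputs are standard, the main ones being Zariski's main theorem and the flatness of a fiberwise regular intersection.
We need no dual objects, steady maps, bounds on projective dimension, descent for discrete rings, or adic completeness of solid modules.
Accordingly, the auxiliary theorems of \cite{Mik22} about solid modules over discrete rings and over formal models are neither used nor reproved.

\begin{remark}
Theorem \ref{thm:criterion} is a rigid analytic counterpart of \cite[Tag 05WN]{SP}, and the strategy is borrowed from there.
Cutting by a regular sequence is Grothendieck's construction of quasi-sections (\cite[\S 17.16]{EGA4}), and the use of splitting algebras follows the proof of \cite[Tag 02LH]{SP}.
Quasi-finite flat multisections of analytic spaces are constructed by Ducros in \cite[Chapter 9]{Duc18}.
The analogous reduction of \'etale descent to rational and finite \'etale covers appears in \cite[\S 3]{dJvdP96} and \cite[\S 8.2]{KL15}.

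As for later work on Theorem \ref{thm:main}, Mikami \cite{Mik23} has extended it to animated affinoid algebras, again by means of the dual objects.
Ansch\"utz and Mann \cite[Example 2.29, Theorem 2.30]{AM24} prove flat descent over adic rings for a modified category, in which the compact generators are completed.
Their proof rests on the descent theory for discrete rings in \cite{Man22}.
\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:review} states the results we quote.
Section \ref{sec:finite} treats finite free covers, and is the only place where we compute with solid modules.
Section \ref{sec:sections} constructs local sections of flat maps of formal models.
Theorems \ref{thm:criterion} and \ref{thm:main} are proved in Section \ref{sec:main}.
In Section \ref{sec:pcoh} we apply Theorem \ref{thm:criterion} to pseudo-coherent and perfect complexes.

\subsection*{Convention}
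\begin{itemize}
\item
Rings are commutative and unital.
We fix a complete non-archimedean field $K$, with ring of integers $\Ocal_K$ and pseudo-uniformizer $\pi$.
\item
$\Aff_K$ is the opposite of the category of affinoid $K$-algebras, and $\Sp A$ is the object corresponding to $A$.
A \emph{rational covering} of $\Sp A$ is a finite family of rational subdomains which covers $\Spa(A,A^{\circ})$.
\item
A functor $F$ on $\Aff_K^{\op}$ \emph{satisfies descent} for a family $\{Y_i\to X\}$ if
$$F(X)\isoto\varprojlim_{[n]\in\Delta}\ \prod_{i_0,\ldots,i_n}F(Y_{i_0}\times_X\cdots\times_X Y_{i_n}).$$
\item
An $\Ocal_K$-algebra $R$ is \emph{admissible} if it is topologically of finite presentation and has no $\pi$-torsion.
We put $R_K=R[1/\pi]$, and we identify the topological spaces $\Spf R$ and $\Spec R/\pi^n$ for $n\geq1$.
The residue field of a point $x$ is $k(x)$, and $r(x)\in k(x)$ is the value of $r\in R$.
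\item
$R\langle 1/r\rangle$ is the $\pi$-adic completion of $R[1/r]$.
If $R$ is admissible, then so are $R\langle 1/r\rangle$ and all finite free covers of $R$.
\end{itemize}

\section{Review of solid modules and formal models}\label{sec:review}
This section only collects known statements, in the form in which they will be used.

\subsection{Solid quasi-coherent complexes}
Let $(A,A^+)$ be a complete affinoid pair, and let $\Dcal(\underline{A})$ be the derived $\infty$-category of condensed $\underline{A}$-modules.
The \emph{$(A,A^+)_{\bs}$-complete} objects form a full subcategory $\Dcal((A,A^+)_{\bs})\subset\Dcal(\underline{A})$.
It contains $\underline{A}$ and is stable under limits and colimits, and the inclusion has a symmetric monoidal left adjoint.
For a map of pairs, restriction of scalars preserves completeness, and scalar extension is its left adjoint.
See \cite[Propositions 7.5, 7.7]{CM} and \cite[Theorem 3.28, Proposition 3.34]{And21}.
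For an affinoid $K$-algebra $A$ we abbreviate
$$\Dcal_{\bs}(A)=\Dcal((A,A^{\circ})_{\bs}).$$

\begin{proposition}[{\cite[Propositions 3.22, 3.32]{And21}}]\label{prop:complete}
Suppose that $A^+$ is the smallest ring of integral elements of $A$ containing a given nonempty subset $\Sigma\subset A^{\circ}$.
Then $M\in\Dcal(\underline{A})$ is $(A,A^+)_{\bs}$-complete if and only if, for each $f\in\Sigma$, its restriction along $\Zbb[T]\to A$, $T\mapsto f$, is $\Zbb[T]_{\bs}$-complete.
\end{proposition}

Every rational subset $U\subset\Spa(A,A^{\circ})$ satisfies $\Ocal^+(U)=\Ocal(U)^{\circ}$, so analytic descent takes the following form.

\begin{theorem}[{\cite[Theorem 4.1]{And21}}]\label{thm:analytic}
The functor $\Dcal_{\bs}$ satisfies descent for rational coverings.
\end{theorem}

\subsection{Formal models}
The flattening theorem makes any formal model of a flat map flat after an admissible blow-up of the base.
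On the standard affine charts of the blow-up it reads as follows.

\begin{theorem}[{\cite[Theorem 4.1]{BL93}}]\label{thm:flattening}
Let $A\to B$ be a flat map of affinoid $K$-algebras.
There are a rational covering $\{\Sp A_i\to\Sp A\}$ and flat maps $R_i\to S_i$ of admissible $\Ocal_K$-algebras with generic fibers $A_i\to B\hotimes_A A_i$.
\end{theorem}

\begin{proposition}[{\cite[\S 8.3]{Bos14}}]\label{prop:sp}
For an admissible $\Ocal_K$-algebra $R$, the specialization map $\Max R_K\to\Spf R$ is functorial in $R$, and its image is the set of closed points.
\end{proposition}

\subsection{Commutative algebra}

\begin{proposition}[{\cite[Th\'eor\`eme 11.3.8]{EGA4}}]\label{prop:slice}
Let $Y\to X$ be a flat, finitely presented map of schemes, and let $Z\subset Y$ be the closed subscheme defined by functions $g_1,\ldots,g_d$.
Let $W$ be the set of $z\in Z$ such that $g_1,\ldots,g_d$ is a regular sequence in the local ring at $z$ of the fiber of $Y\to X$.
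Then $W$ is open in $Z$, and $Z\to X$ is flat at the points of $W$.
\end{proposition}

\begin{theorem}[{Zariski's main theorem, \cite[Tag 00Q9]{SP}}]\label{thm:zmt}
Let $R\to Q$ be a ring map of finite type, and let $N$ be the integral closure of $R$ in $Q$.
If $y\in\Spec Q$ is isolated in its fiber, then there is $t\in N$ with $t(y)\neq0$ and $N[1/t]=Q[1/t]$.
\end{theorem}

\section{Descent for finite free covers}\label{sec:finite}
Descent for a finite free cover comes down to the following standard lemma.

\begin{lemma}\label{lem:barrbeck}
Let $\Ccal$ be a stable symmetric monoidal $\infty$-category with small limits and colimits, whose tensor product preserves colimits in each variable.
Let $E$ be a commutative algebra in $\Ccal$ whose underlying object is $\mathbf{1}^{\oplus r}$ with $r\geq1$.
Then
$$\Ccal\isoto\varprojlim_{[n]\in\Delta}\Mod_{E^{\otimes(n+1)}}(\Ccal).$$
\end{lemma}
\begin{proof}
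By the Barr--Beck--Lurie theorem, in the form dual to \cite[Corollary 4.7.5.3]{HA}, there are two things to check.
The first is that $E\otimes-\colon\Ccal\to\Mod_E(\Ccal)$ is conservative and preserves totalizations.
This holds because the underlying object of $E\otimes M$ is $M^{\oplus r}$.
The second is the base change condition: for each structure map $P\to P'$ of the augmented cosimplicial algebra $E^{\otimes(\bullet+1)}$ and each $E\otimes P$-module $M$, the map
$M\otimes_P P'\to M\otimes_{E\otimes P}(E\otimes P')$
is an equivalence.
This is associativity of the tensor product.
\end{proof}

\begin{proposition}\label{prop:finite}
The functor $\Dcal_{\bs}$ satisfies descent for finite free covers.
\end{proposition}
\begin{proof}
Let $A\to C$ be a finite map of affinoid $K$-algebras.
Then $C^{\circ}$ is integral over $A^{\circ}$ by \cite[Proposition 6.3.4/1]{BGR84}, so it is the smallest ring of integral elements of $C$ containing the image of $A^{\circ}$.
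Applying Proposition \ref{prop:complete} to both $A$ and $C$, we see that an object of $\Dcal(\underline{C})$ is $(C,C^{\circ})_{\bs}$-complete if and only if it is $(A,A^{\circ})_{\bs}$-complete.
In other words,
$$\Dcal_{\bs}(C)=\Mod_{\underline{C}}(\Dcal_{\bs}(A)).$$
As $C$ varies, this identification is compatible with restriction of scalars, hence with scalar extension.

Now let $A\to B$ be a finite free cover.
By the open mapping theorem, a basis gives a homeomorphism $A^{\oplus r}\cong B$, so $\underline{B}\cong\underline{A}^{\oplus r}$.
Likewise $\underline{B^{n/A}}$ is free over $\underline{A}$ on the tensor products of the basis elements.
It is therefore the $(n+1)$-st tensor power of the algebra $\underline{B}$ in $\Dcal_{\bs}(A)$, and Lemma \ref{lem:barrbeck} applies.
\end{proof}

\section{Local sections of flat maps of formal models}\label{sec:sections}
Throughout this section, $R\to S$ is a flat map of admissible $\Ocal_K$-algebras, and $x\in\Spf R$ is a closed point in the image of $\Spf S$.
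Each map $R/\pi^n\to S/\pi^n$ is then flat and finitely presented.
We first make the fiber over $x$ finite.

\begin{lemma}\label{lem:quasisection}
There is a finitely presented $S$-algebra $Q$ such that $Q/\pi^n$ is flat over $R/\pi^n$ for all $n\geq1$, and $Q\otimes_R k(x)$ is nonzero and finite-dimensional over $k(x)$.
\end{lemma}
\begin{proof}
The fiber $S\otimes_R k(x)$ is a nonzero $k(x)$-algebra of finite type, and it is a quotient of $S$ because $x$ is closed.
Since it is noetherian, we can choose $g_1,\ldots,g_d\in S$ whose images in it form a regular sequence that cannot be prolonged.
In the nonzero ring
$$\Phi=(S\otimes_R k(x))/(g_1,\ldots,g_d),$$
every non-unit is then a zero divisor.
By prime avoidance, every maximal ideal of $\Phi$ is an associated prime.
So $\Phi$ has finitely many maximal ideals, and being of finite type, it is finite-dimensional over $k(x)$.

Apply Proposition \ref{prop:slice} to $\Spec S/\pi^n\to\Spec R/\pi^n$ and $g_1,\ldots,g_d$.
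The fibers of this map do not depend on $n$, so neither do the topological spaces $W\subset Z$.
By construction $W$ contains $\Spec\Phi$.
Choose $y\in\Spec\Phi$, and choose $u\in S$ with $u(y)\neq0$ and $Z\cap\{u\neq0\}\subset W$.
Then $Q=S[1/u]/(g_1,\ldots,g_d)$ has the required properties.
\end{proof}

Next we split off a finite part of $Q$, after a finite free cover of the base.

\begin{proposition}\label{prop:sections}
There is a finite free cover $R\to R'$ with the following property.
For each $x'\in\Spf R'$ above $x$, there are an element $s\in R'$ with $s(x')\neq0$, a finite free cover $R'\langle1/s\rangle\to E$, and a map of $R$-algebras $S\to E$.
\end{proposition}
\begin{proof}
\emph{Step 1: the cover $R'$.}
Take $Q$ as in Lemma \ref{lem:quasisection} and a point $y\in\Spec Q/\pi$ above $x$.
Let $N$ be the integral closure of $R/\pi$ in $Q/\pi$.
Theorem \ref{thm:zmt} gives $t\in N$ with
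$$t(y)\neq0,\qquad N[1/t]=(Q/\pi)[1/t].$$
Choose a monic polynomial $h\in R[T]$ with $h(t)=0$ in $Q/\pi$.
Adjoining its roots one at a time, we obtain a finite free cover $R\to R'$ over which $h=\prod_i(T-a_i)$.

\emph{Step 2: a finite factor modulo $\pi$.}
Given $x'$ above $x$, put $I=\{i\mid a_i(x')\neq0\}$ and
$$h_0=\prod_{i\notin I}(T-a_i),\qquad h_1=\prod_{i\in I}(T-a_i),\qquad s=\prod_{i\in I}a_ih_0(a_i).$$
Over $k(x')$ the polynomial $h_0$ is a power of $T$, so $s(x')\neq0$.
Over $R'[1/s]$, each linear factor of $h_1$ is comaximal with $Th_0$, and hence
\begin{equation}\label{eq:comax}
(h_1,Th_0)=(1)\quad\text{in }R'[1/s][T].\tag{$*$}
\end{equation}
Put $P_1=(Q/\pi)\otimes_R R'[1/s]$ and $E_1=P_1/(h_1(t))$.
Since $h_0(t)h_1(t)=0$ in $P_1$, \eqref{eq:comax} shows that $E_1$ is a direct factor of $P_1$.
In particular, it is a flat, finitely presented algebra over $R'[1/s]/\pi$.

By \eqref{eq:comax} again, $t$ is invertible in $E_1$, and its inverse is a polynomial in $t$ with coefficients in $R'[1/s]$.
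So $Q/\pi\to E_1$ factors through $(Q/\pi)[1/t]=N[1/t]$, and $E_1$ is generated over $R'[1/s]/\pi$ by the image of $N$.
Thus $E_1$ is integral over $R'[1/s]/\pi$.
Being also flat and finitely presented, it is finite locally free.

The rank of $E_1$ at $x'$ is positive.
Indeed, $k(y)\otimes_{k(x)}k(x')$ is a nonzero $P_1$-algebra in which $h_0(t)$ is a power of the unit $t(y)$.
So $h_1(t)$ vanishes in it, and it is an $E_1$-algebra.
Replacing $s$ by a multiple that does not vanish at $x'$, we may therefore assume that $E_1$ is free of rank $r\geq1$.

\emph{Step 3: lifting.}
Put $R''=R'\langle1/s\rangle$ and $P_n=(Q/\pi^n)\otimes_R R''$, which is flat over $R''/\pi^n$.
Idempotents lift uniquely through nilpotent ideals, so $E_1$ lifts to direct factors $E_n$ of $P_n$ with $E_{n+1}/\pi^n=E_n$.
Let $E=\varprojlim_n E_n$, and lift a basis of $E_1$ to $E$.
The resulting map $(R''/\pi^n)^{\oplus r}\to E_n$ is bijective modulo the nilpotent element $\pi$, so it is surjective.
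Its kernel $L$ satisfies $L/\pi L=0$ because $E_n$ is flat, so $L=0$.
In the limit we get $E\cong(R'')^{\oplus r}$.
The composite $S\to Q\to E$ is the required map.
\end{proof}

\section{Faithfully flat descent for affinoid algebras}\label{sec:main}
We now put the local sections together.
Let $\Ecal$ be an $\infty$-category with small limits, and let $F\colon\Aff_K^{\op}\to\Ecal$ be a functor.

\begin{definition}
A family $\{X_i\to X\}$ in $\Aff_K$ is an \emph{$F$-covering} if $F$ satisfies descent for its base change along every map $X'\to X$ in $\Aff_K$.
\end{definition}

The next lemma is formal and well known (compare \cite[Lemma 3.1.2]{LZ12}).

\begin{lemma}\label{lem:local}
Let $Y\to X$ be a map in $\Aff_K$.
\begin{enumerate}
\item If $Y\to X$ has a section, then it is an $F$-covering.
\item If $\{X_i\to X\}$ is an $F$-covering and each $Y\times_XX_i\to X_i$ is an $F$-covering, then $Y\to X$ is an $F$-covering.
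\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses are stable under base change, so it suffices to prove descent for $Y\to X$ itself.
Extend $F$ to presheaves of spaces on $\Aff_K$ so that it sends colimits to limits (\cite[Theorem 5.1.5.6]{HTT}).
In presheaves, the colimit of the \v{C}ech nerve of a family of maps to $X$ is the sieve $V\subset X$ that the family generates.
So descent for the family means that $F(X)\to F(V)$ is an equivalence.

Let $V$ be the sieve generated by $Y\to X$.
In case (1) we have $V=X$.
In case (2), let $U$ be the sieve generated by the $X_i$.
The map $F(U)\to F(U\times_XV)$ is the limit of the maps $F(Z)\to F(Z\times_XV)$ over all $Z\to X$ in $U$.
These are equivalences, because $Z\to X$ factors through some $X_i$.
In the same way $F(V)\to F(U\times_XV)$ is the limit of the maps $F(Z)\to F(U\times_XZ)$ over all $Z\to X$ in $V$.
These are equivalences, as is $F(X)\to F(U)$, because $\{X_i\to X\}$ is an $F$-covering.
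Hence $F(X)\to F(V)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Rational coverings and finite free covers are stable under base change, so they are $F$-coverings.
We show that every faithfully flat map $A\to B$ is an $F$-covering.
The map $\Max B\to\Max A$ is surjective, and it stays so over any rational subdomain.
By Theorem \ref{thm:flattening} and Lemma \ref{lem:local} (2), we may assume that $A\to B$ is the generic fiber of a flat map $R\to S$ of admissible $\Ocal_K$-algebras.
By Proposition \ref{prop:sp}, every closed point of $\Spf R$ is in the image of $\Spf S$.

Let $C$ be an admissible $\Ocal_K$-algebra with a map from $R$.
Call $C$ \emph{good} if $C_K\to B\hotimes_AC_K$ is an $F$-covering.
We must show that $R$ is good.
We have the following rules.
\begin{enumerate}
\item[(a)] $S$ is good, and every $C$ which receives an $R$-algebra map from a good algebra is good.
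\item[(b)] If $C$ has a good finite free cover, then $C$ is good.
\item[(c)] If $\Spf C$ is covered by open subsets $\Spf C\langle1/c_j\rangle$ with each $C\langle1/c_j\rangle$ good, then $C$ is good.
\end{enumerate}
Rule (a) follows from Lemma \ref{lem:local} (1) and base change.
Rules (b) and (c) follow from Lemma \ref{lem:local} (2).
For (c), note that finitely many of the $c_j$ generate the unit ideal of $C$, so the corresponding generic fibers $\{|c_j|\geq1\}$ form a rational covering of $\Sp C_K$.

Fix a closed point $x\in\Spf R$, and take $R'$ as in Proposition \ref{prop:sections}.
For each $x'$ above $x$, the algebra $E$ of that proposition is good by (a), so $R'\langle1/s\rangle$ is good by (b).
The union $\Omega$ of these open subsets $\Spf R'\langle1/s\rangle$ contains the whole fiber above $x$.
The finite map $\Spf R'\to\Spf R$ is closed, so there is $c\in R$ with $c(x)\neq0$ and $\Spf R'\langle1/c\rangle\subset\Omega$.
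By (a) and (c), $R'\langle1/c\rangle$ is good.
It is a finite free cover of $R\langle1/c\rangle$, which is therefore good by (b).

As $x$ varies, the open subsets $\Spf R\langle1/c\rangle$ contain all closed points, so they cover $\Spf R$.
By (c), $R$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:analytic} and Proposition \ref{prop:finite}, Theorem \ref{thm:criterion} applies to $F=\Dcal_{\bs}$.
\end{proof}

\section{Pseudo-coherent complexes and perfect complexes}\label{sec:pcoh}
Theorem \ref{thm:criterion} also gives Mathew's descent theorem for \v{C}ech nerves (\cite[Theorem 1.4]{Mat22}), together with the variants obtained in \cite[Section 5]{Mik22}.
Let $\Dcal(A)$ be the derived $\infty$-category of the abstract ring $A$.
Let $\Ccal(A)\subset\Dcal(A)$ be the full subcategory of pseudo-coherent complexes, of pseudo-coherent complexes in degrees $\leq m$, of perfect complexes, or of perfect complexes with Tor-amplitude in $[a,b]$.
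The case $a=b=0$ is that of finite projective modules.

\begin{theorem}
For every faithfully flat map $A\to B$ of affinoid $K$-algebras,
$$\Ccal(A)\isoto\varprojlim_{[n]\in\Delta}\Ccal(B^{n/A}).$$
\end{theorem}
\begin{proof}
The functor $\Ccal$ satisfies descent for rational coverings by \cite[Theorem 1.4]{And21}.
By Theorem \ref{thm:criterion}, we may assume that $A\to B$ is a finite free cover.
Then $B^{n/A}$ is the ordinary tensor power, and Lemma \ref{lem:barrbeck} gives $\Dcal(A)\simeq\varprojlim_{[n]}\Dcal(B^{n/A})$.
It remains to see that $M\in\Dcal(A)$ lies in $\Ccal(A)$ whenever $M\otimes_A^{\Lbb}B$ lies in $\Ccal(B)$.
Finite projective $B$-modules are finite projective over $A$, so in that case $M^{\oplus r}\simeq M\otimes_A^{\Lbb}B$ lies in $\Ccal(A)$.
Hence so does its direct summand $M$.
\end{proof}

\begin{thebibliography}{dJvdP96}

\bibitem[AM24]{AM24}
Johannes Ansch\"utz and Lucas Mann, \emph{Descent for solid quasi-coherent sheaves on perfectoid spaces}, arXiv:2403.01951 (2024).

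\bibitem[And21]{And21}
Grigory Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591 (2021).

\bibitem[BG98]{BG98}
Siegfried Bosch and Ulrich G\"ortz, \emph{Coherent modules and their descent on relative rigid spaces}, J. Reine Angew. Math. \textbf{495} (1998), 119--134.

\bibitem[BGR84]{BGR84}
Siegfried Bosch, Ulrich G\"untzer, and Reinhold Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss., vol. 261, Springer, 1984.

\bibitem[BL93]{BL93}
Siegfried Bosch and Werner L\"utkebohmert, \emph{Formal and rigid geometry. II. Flattening techniques}, Math. Ann. \textbf{296} (1993), 403--429.

\bibitem[Bos14]{Bos14}
Siegfried Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math., vol. 2105, Springer, 2014.

\bibitem[dJvdP96]{dJvdP96}
Johan de Jong and Marius van der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. \textbf{1} (1996), 1--56.

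\bibitem[Duc18]{Duc18}
Antoine Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque \textbf{400} (2018).

\bibitem[EGA IV]{EGA4}
Alexander Grothendieck and Jean Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[KL15]{KL15}
Kiran S. Kedlaya and Ruochuan Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[Lur09]{HTT}
Jacob Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
Jacob Lurie, \emph{Higher algebra}, \url{https://www.math.ias.edu/~lurie/papers/HA.pdf}, 2017.

\bibitem[LZ12]{LZ12}
Yifeng Liu and Weizhe Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948 (2012).

\bibitem[Man22]{Man22}
Lucas Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022 (2022).

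\bibitem[Mat22]{Mat22}
Akhil Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid geometry}, J. Pure Appl. Algebra \textbf{226} (2022), 106938.

\bibitem[Mik22]{Mik22}
Yutaro Mikami, \emph{Faithfully flat descent of quasi-coherent complexes on rigid analytic varieties via condensed mathematics}, arXiv:2206.14795 (2022).

\bibitem[Mik23]{Mik23}
Yutaro Mikami, \emph{Fppf-descent for condensed animated rings}, arXiv:2311.13408 (2023).

\bibitem[Sch19]{CM}
Peter Scholze, \emph{Lectures on condensed mathematics}, \url{https://people.mpim-bonn.mpg.de/scholze/Condensed.pdf}, 2019.

\bibitem[SP]{SP}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
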